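\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[top=2.3cm,bottom=2cm,right=2cm,left=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Qb}{\overline{\mathbb{Q}}}
\newcommand*{\Aff}{\mathbb{A}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\oo}{\mathcal{O}}
\newcommand*{\yy}{\mathcal{Y}}
\newcommand*{\yb}{\overline{\mathcal{Y}}}
\newcommand*{\ww}{\mathcal{W}}
\newcommand*{\LL}{\mathcal{L}}
\newcommand*{\Xt}{\widetilde{X}}
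\newcommand*{\gq}{\mathfrak{q}}
\newcommand*{\gn}{\mathfrak{n}}
\newcommand*{\ga}{\mathfrak{a}}
\newcommand*{\Hnr}{H^1_{\mathrm{nr}}}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\cl}{Cl}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{Prescribing the Picard groups of all finite algebras\\ over a ring of algebraic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{sloppypar}

\begin{small}\textit{Keywords:} Picard group, binary quadratic form, class group problem, capitulation\end{small}

\begin{small}\textit{MSC classes:} 11R29, 11E16, 14C22 (Primary), 11R04, 13F05\end{small}

\paragraph{Abstract} Which groups arise from the composition of binary quadratic forms over a ring of algebraic integers, and how are the groups attached to different discriminants related? We study this question when the ring may have infinite rank over $\Z$ but must be a Dedekind domain. Given any countable torsion Galois module $A$, we construct such a ring $R$ for which the Picard group of every finite locally free $R$-algebra is an explicit sum of groups of coinvariants of $A$. In particular, over one Euclidean ring of algebraic integers, the class groups of forms of discriminant $4d$ can be chosen freely among the abelian groups of odd order, for all squarefree integers $d\neq 1$ at once. The key step is a moving theorem on arithmetic surfaces. It makes given ideals principal and keeps given primes inert, while a given unramified cohomology class is recovered as a corestriction. We also explain why coinvariants must appear.

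\section{Introduction}

\subsection{Background and motivation}

Gauss composition turns the classes of primitive binary quadratic forms of a given discriminant into a group. Wood \cite{Wood} extended the underlying dictionary to every base scheme. Dallaporta \cite[Theorem~1.3]{Dal} refined it into a parametrization of the Picard group of a given quadratic algebra. Over a principal ideal domain $R$ of characteristic $0$, his result reads as follows. Call $(b^2-4ac,\ b \bmod 2)$ the \textit{type} of the form $q=ax^2+bxy+cy^2$, and let $\mu\in\gl_2(R)$ send $q$ to $\det(\mu)^{-1}\,q\circ\mu$. Then the classes of primitive forms having the same type $(\delta,\pi)$ as $q$ constitute a group
\begin{equation}\label{forms}
\cl_R(\delta,\pi)\simeq \pic\big(R[\tau]/\langle \tau^2+b\tau+ac\rangle\big).
\end{equation}

It remains to understand which groups are obtained in this way, and how they vary with $\delta$. Over the ring of integers of a number field, very little is known. Gauss' conjecture that infinitely many real quadratic fields have class number one is open. It is also unknown whether every finite abelian group is the class group of a number field (see \cite{CG}).
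\vspace{.3cm}

Realization theorems have therefore been sought in wider settings. Claborn \cite{Claborn} proved that every abelian group is the class group of a Dedekind domain. Leedham-Green \cite{LG} and Clark \cite{Clark} obtained this with a quadratic extension of a principal ideal domain. Their rings are not made of algebraic numbers. On the arithmetic side, Perret \cite{Perret} realized every finite abelian group after inverting finitely many primes, and Yahagi \cite{Yahagi} realized every finite abelian $p$-group as the $p$-part of a class group. Ozaki \cite{Ozaki} prescribed the Galois group of the maximal unramified $p$-extension, for fields of finite and of infinite degree; see also Hajir, Maire and Ramakrishna \cite{HMR}. In infinite degree, the class groups of some large abelian fields were computed by Brumer \cite{Brumer} and Kurihara \cite{Kurihara}, but the rings involved are not Noetherian.

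Each of these realization theorems concerns one group attached to one ring. Our aim is to control the Picard groups of all finite algebras over a single full ring of algebraic integers, at all primes simultaneously. To do so we must allow infinite degree. The two problems on number fields recalled above are not solved here.

\subsection{Results and main ideas}

A field $F\subset\Qb$ has the \textit{Northcott property} if it contains only finitely many elements of Weil height below any given bound. Here is our result for binary forms.

\begin{theo}\label{goalforms}
For each squarefree integer $d\neq1$, let $A_d$ be a countable torsion abelian group with $2A_d=A_d$, for instance a finite abelian group of odd order. There is a field $F\subset\Qb$ with the Northcott property and without quadratic subfields, whose ring of integers $R$ is Euclidean, such that for every type $(\delta,\pi)$ of forms over $R$,
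$$\cl_R(\delta,\pi)\simeq\begin{cases}A_d&\text{if }\delta\in dF^{\times2}\text{ with }d\neq1\text{ a squarefree integer,}\\ 0&\text{if there is no such }d.\end{cases}$$
\end{theo}

This is a special case of the following statement, in which $G_M=\gal(\Qb/M)$ and $A_{G_M}$ is the largest quotient of $A$ on which $G_M$ acts trivially.

\begin{theo}\label{goal}
Let $K$ be a number field and let $A$ be a countable discrete torsion $G_K$-module. There is an algebraic extension $F$ of $K$ with the following properties.
\begin{enumerate}
\item The ring $R=\oo_F$ is a Dedekind domain, and its quotients by maximal ideals are algebraically closed. The field $F$ has the Northcott property, and $F\cap K^{\mathrm{ab}}=K$.
\item For every finite extension $M$ of $F$ there is an isomorphism
$$\cl(M)\simeq A_{G_M}.$$
These isomorphisms commute with conjugation by $G_F$, and they turn norm maps into the natural projections.
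\item For every such $M$ and every nonzero ideal $\ga$ of $\oo_M$, the map $\oo_M^\times\to(\oo_M/\ga)^\times$ is surjective.
\item If $C$ is a finite locally free $R$-algebra and $M_1,\dots,M_r$ are the residue fields of $C\otimes_RF$, embedded in $\Qb$ over $F$, then
$$\pic(C)\simeq A_{G_{M_1}}\oplus\dots\oplus A_{G_{M_r}}.$$
\end{enumerate}
Moreover, $F$ can be chosen linearly disjoint from any given finite extension of $K$.
\end{theo}

The shape of the answer is forced. For any totally imaginary $F$ whose ring of integers is as in (1), the class groups inside a finite Galois extension of $F$ are the coinvariants of the class group of the top field (Proposition~\ref{forced}). Theorem~\ref{goal} shows that the latter can be any countable torsion Galois module. The same Proposition explains the condition $2A_d=A_d$.
\vspace{.3cm}

The field $F$ is the union of a tower of number fields. At each step we must make the unwanted ideal classes principal, prevent the other classes from becoming trivial or more divisible, and keep more and more primes inert so that the limit ring is Noetherian. The first task alone is classical. The difficulty is to combine it with the other two, because the degree of the step is divisible by the orders of the classes that have to survive.

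We protect those classes with an everywhere unramified class $\xi\in H^1(K,A)$. By class field theory, $\xi$ defines maps $\cl(M)\to A_{G_M}$ for all finite extensions $M$ of $K$ at once. These maps survive in an extension $K'$ as soon as $\xi$ is the corestriction of an unramified class over $K'$. To find $K'$, we represent $\xi$ and $0$ by two sections $Q_0$ and $Q_1$ of an arithmetic surface, and we make them meet at the primes which are to become principal. There is a divisor on the surface outside which those primes are principal. Both sections cross it, but they do so along the same subscheme, so the cycle $Q_0-Q_1$ can be moved away from it. After adding a large multiple of $Q_0+Q_1$, we move this cycle to an irreducible one, whose function field is $K'$.

Several ingredients are borrowed. Producing integral points from line bundles trivialized along a boundary is Moret-Bailly's approach \cite{MB} to Rumely's theorem \cite{Rumely}. Related moving lemmas for horizontal cycles are due to Gabber, Liu and Lorenzini \cite{GLL}. Obtaining ideal classes by specializing line bundles or torsors follows Agboola and Pappas \cite{AP}, Gillibert and Levin \cite{GL}, and Bilu and Gillibert \cite{BG}. The Northcott property comes from a criterion of Widmer \cite{Widmer}.

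Section~\ref{secartin} attaches Artin maps to an unramified class and describes their kernels. The moving theorem is stated in Subsection~\ref{secstatement} and proved in the rest of Section~\ref{secmoving}. Section~\ref{seclimit} contains the proofs of Theorems~\ref{goal} and~\ref{goalforms}, followed by the converse statement and by consequences for number fields.

\paragraph{Notations} Algebraic extensions of $\Q$ are viewed inside $\Qb$, and all rings are commutative. We write $\oo_M$ for the ring of all algebraic integers of $M$, and $\cl(M)=\pic(\oo_M)$. If $M$ is a number field and $f\geq1$ is an integer, $\cl_f(M)$ is the ray class group modulo $f$, without sign conditions. A \textit{prime} of a number field is a finite place. The fibre of a scheme $X$ at a prime $v$ is denoted by $X_v$.

\section{Artin maps attached to an unramified class}\label{secartin}

In this Section and the next one, $K$ is a number field, $A$ is a \textit{finite} $G_K$-module, and $E/K$ is a finite Galois extension such that $G_E$ acts trivially on $A$.

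\subsection{Definitions}

\begin{defi}
We denote by $\Hnr(K,A)$ the group of classes in $H^1(K,A)$ which vanish on the inertia groups of all primes and on the decomposition groups of all real places. Let $\xi\in\Hnr(K,A)$. A prime $v$ of $K$ is \textit{neutral} for $\xi$ if $\xi$ vanishes in $H^1(K_v,A)$. We say that $\xi$ is \textit{full over $E$} if its restriction to $G_E$, which is a homomorphism $G_E\to A$, is surjective.
\end{defi}

\begin{defi}
Let $\xi\in\Hnr(K,A)$ and $K\subseteq M\subseteq E$. The image of $\xi$ in $H^1(M,A_{G_M})$ is a homomorphism $G_M\to A_{G_M}$ unramified at all places. The \textit{Artin map} of $\xi$ is the corresponding homomorphism
$$\rho_{\xi,M}\colon\cl(M)\longrightarrow A_{G_M}.$$
We use the same notation for its composition with $\cl_f(M)\to\cl(M)$.
\end{defi}

If $\xi$ is full over $E$, then $\rho_{\xi,M}$ is surjective. By functoriality of the reciprocity map, the Artin maps commute with conjugation by $G_K$, and they turn norms into projections between groups of coinvariants.

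\begin{ex}\label{extrivial}
Let $N$ be a subgroup of $\cl(K)$, and let $A=\cl(K)/N$ with trivial action. The Hilbert class field gives a class $\xi\in\Hnr(K,A)$ for which $\rho_{\xi,K}$ is the quotient map. A prime is neutral if and only if its class lies in $N$.
\end{ex}

\begin{lem}\label{transfer}
Let $K'/K$ be a finite extension linearly disjoint from $E$, let $\xi'\in\Hnr(K',A)$, and assume that $\cores_{K'/K}\xi'=\xi$. Let $K\subseteq M\subseteq E$ and $M'=MK'$. Then $A_{G_{M'}}=A_{G_M}$, and for every nonzero ideal $\ga$ of $\oo_M$,
$$\rho_{\xi',M'}(\ga\oo_{M'})=\rho_{\xi,M}(\ga).$$
\end{lem}

\begin{proof}
The groups $G_M$ and $G_{M'}$ have the same image in $\gal(E/K)$, whence the first assertion. As $M\otimes_KK'$ is a field, the double coset formula gives $\xi|_M=\cores_{M'/M}(\xi'|_{M'})$. We push this equality into the trivial module $A_{G_M}$. Corestriction then becomes composition with the transfer $G_M^{\mathrm{ab}}\to G_{M'}^{\mathrm{ab}}$, which corresponds to extension of ideals.
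\end{proof}

\subsection{The kernel of the Artin map}

\begin{lem}\label{kernel}
Assume that $\xi\in\Hnr(K,A)$ is full over $E$. Let $K\subseteq M\subseteq E$, let $f\geq1$, and let $S$ be a finite set of primes of $K$ containing those dividing $f$. Then the kernel of $\rho_{\xi,M}$ on $\cl_f(M)$ is generated by the classes of finitely many primes of $M$ lying over neutral primes outside $S$.
\end{lem}

\begin{proof}
Let $z$ be a cocycle representing $\xi$, and let $G_M$ act on the set $A$ by $\sigma*a=\sigma a+z(\sigma)$. Let $\Gamma$ be the subgroup of $G_M$ generated by the elements which have a fixed point, and let $I$ be the kernel of $A\to A_{G_M}$. We claim that
$$\Gamma=\{\sigma\in G_M : z(\sigma)\in I\}.$$
The right-hand side is a subgroup, and it contains $\Gamma$ because $\sigma*a=a$ means $z(\sigma)=a-\sigma a$. Conversely, let $\Gamma_0\subseteq\Gamma$ be the stabilizer of $0$. Since $\xi$ is full, $G_M=G_E\Gamma_0$, so $I$ is generated by the elements $\sigma a-a$ with $\sigma\in\Gamma_0$. Given such $\sigma$ and $a$, choose $\tau\in G_E$ with $z(\tau)=a$. The element $\sigma\cdot(\tau\sigma^{-1}\tau^{-1})$ lies in $\Gamma\cap G_E$, and $z$ sends it to $\sigma a-a$. Hence $z(\Gamma\cap G_E)\supseteq I$. If now $z(\sigma)\in I$, there is $\tau\in\Gamma\cap G_E$ with $z(\tau\sigma)=0$, so $\sigma\in\Gamma$. This proves the claim.

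The kernel of $\rho_{\xi,M}$ is therefore generated by the images under $G_M\to\cl_f(M)$ of the elements $\sigma$ having a fixed point. Let $L/K$ be a finite Galois extension which contains $E$ and the ray class field of $M$ modulo $f$, and such that $z$ factors through $\gal(L/K)$. By Chebotarev's theorem, $\sigma|_L$ is the Frobenius element of a prime of $L$ which is unramified over a prime $v\notin S$ of $K$. The prime of $M$ below it has residue degree $1$ over $v$, so its class is the image of $\sigma$. Since $\sigma$ has a fixed point, $z$ is a coboundary on the group generated by $\sigma|_L$. Thus $v$ is neutral.
\end{proof}

\section{A moving theorem for unramified classes}\label{secmoving}

\subsection{Statement}\label{secstatement}

We write $\oo=\oo_K$.

\begin{theo}\label{moving}
Let $\xi\in\Hnr(K,A)$, let $f\geq1$, and let $S$ be a finite set of primes of $K$ containing those dividing $f$. For $j$ in a finite set, let $K\subseteq M_j\subseteq E$, and let $\gq_j$ be a prime of $M_j$ lying over a neutral prime outside $S$. There is an integer $m_0\geq2$ such that, for each positive multiple $m$ of $m_0$, there are infinitely many extensions $K'/K$ of degree $2m$ with the following properties.
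\begin{enumerate}[label=(\alph*)]
\item The primes of $S$ are inert in $K'$. The extension $K'/K$ is not Galois, has no proper intermediate field, and is linearly disjoint from $E$.
\item For all $j$, the ideal $\gq_j\oo_{M_jK'}$ is trivial in $\cl_f(M_jK')$.
\item There is $\xi'\in\Hnr(K',A)$, full over $EK'$, such that $\cores_{K'/K}\xi'=\xi$.
\end{enumerate}
\end{theo}

\begin{rem}
Some hypothesis on the $\gq_j$ is needed: by Lemma~\ref{transfer}, properties (b) and (c) imply $\rho_{\xi,M_j}(\gq_j)=0$. When $\xi$ is full over $E$, Lemma~\ref{kernel} shows that this is the only obstruction to making a ray class trivial.
\end{rem}

Until the end of this Section, we set $\gn=\prod_jN_{M_j/K}(\gq_j)$. All primes dividing $\gn$ are neutral.

\subsection{A classifying scheme}

We regard $A$ as a finite \'etale group scheme over $K$. The following variant of the Godeaux--Serre construction allows $A$ to be ramified.

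\begin{prop}\label{classifying}
There are smooth quasi-affine $\oo$-schemes $\Xt$ and $X$ of finite type and of positive relative dimension, a surjective \'etale morphism $\Xt\to X$, and sections $P_0,P_1\in X(\oo)$, such that:
\begin{enumerate}
\item all fibres of $\Xt$ over $\oo$ are geometrically irreducible;
\item $\Xt_K\to X_K$ is an $A$-torsor, and if a prime $w$ splits completely in $E$, then over the completion $\oo_w$ the morphism $\Xt\to X$ is a torsor under the constant group $A$;
\item the fibres of $\Xt_K\to X_K$ at $P_0$ and $P_1$ have classes $\xi$ and $0$;
\item $P_0\equiv P_1\pmod\gn$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T_0$ be an $A$-torsor of class $\xi$, and let $T_1$ be the trivial torsor. Over $E$, the torsor $T_i$ extends to a torsor $\spec B_i\to\spec\oo_E$ under the constant group $A$. For each $v\mid\gn$, choose points of $T_0(K_v)$ and $T_1(K_v)$. They trivialize both torsors over $\oo_E\otimes\oo_v$, and so they give an equivariant isomorphism $B_0/\gn B_0\simeq B_1/\gn B_1$. Choose families of $r\geq1$ generators of the $\oo_E$-algebras $B_0$ and $B_1$ which correspond under this isomorphism. To do so, take generators of each algebra and complete them by lifts of the generators of the other.

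Let $U$ be the open subscheme of $(\Aff^r_{\oo_E})^A$ parametrizing injective maps $A\to\Aff^r$. The group $A$ acts freely on $U$ by translation of the argument. The quotient $U/A$ is smooth and quasi-affine. Consider the Weil restrictions
$$\Xt=\Res_{\oo_E/\oo}U\longrightarrow X'=\Res_{\oo_E/\oo}(U/A).$$
They are smooth and quasi-affine, and this morphism is \'etale \cite[\S7.6]{BLR}. The scheme $\Xt$ is open in a vector bundle over $\spec\oo$ and has nonempty fibres, which gives (1). Over $K$, the morphism is a torsor under $\Res_{E/K}A_E$, which contains $A$. Let $X''$ be the normalization of $X'$ in $\Xt_K/A$. Since $\Xt$ is normal, we get a factorization $\Xt\to X''\to X'$.

At a geometric point of $\Xt$, let $\Lambda'\to\Lambda''\to\widetilde\Lambda$ be the induced maps of strict henselizations. Their composition is bijective, and $\Lambda''$ is a domain which is finite over $\Lambda'$. The kernel of $\Lambda''\to\widetilde\Lambda$ is thus a prime lying over $0$, hence it is zero, and both maps are bijective. So $\Xt\to X''$ is \'etale, and its image $X$ is an open subscheme of $X''$ which is \'etale over $X'$. We have $X_K=\Xt_K/A$. If $w$ splits completely in $E$, then $\Xt\to X'$ is a torsor under a constant group over $\oo_w$, and $X=\Xt/A$ there. This proves (2).

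The chosen generators give a closed immersion $\iota_i\colon\spec B_i\to\Aff^r_{\oo_E}$, hence an equivariant morphism $\spec B_i\to U$, $x\mapsto(a\mapsto\iota_i(a+x))$. By adjunction we get an equivariant morphism $T_i\to\Xt_K$, that is, a point $P_i\in X(K)$ with fibre $T_i$. Its image in $X'$ is integral, so $P_i\in X''(\oo)$. For any prime $v$, the torsor $T_i$ has a point over the fraction field of $\oo_v^{\mathrm{sh}}$. This point defines a point of $\spec B_i$ over $\oo_E\otimes\oo_v^{\mathrm{sh}}$, and so a lift of $P_i$ to $\Xt(\oo_v^{\mathrm{sh}})$. Hence $P_i\in X(\oo)$. For $v\mid\gn$, the points chosen at the beginning give lifts of $P_0$ and $P_1$ to $\Xt(\oo_v)$ which are congruent modulo $\gn$. This proves (3) and (4).
\end{proof}

For a point $x$ of $X_K$ with values in a field $L$, we denote by $\eta(x)\in H^1(L,A)$ the class of the fibre of $\Xt_K$ at $x$.

\subsection{An arithmetic surface through the two sections}

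\begin{lem}\label{bertini}
Let $k$ be a finite field, let $d\geq1$, and let $W\to\Aff^d_k$ be an \'etale morphism of finite type with $W$ irreducible. There is a morphism $\gamma\colon\Aff^1_k\to\Aff^d_k$, taking prescribed values at two distinct points of $\Aff^1(k)$, such that $\gamma^*W$ is irreducible.
\end{lem}

\begin{proof}
Over a dense open subset $B$ of $\Aff^d_k$, the scheme $W$ is a connected finite \'etale cover. Let $G$ be the group of its Galois closure. By Chebotarev's theorem \cite{SerreZeta}, each conjugacy class of $G$ is the Frobenius class of infinitely many closed points of $B$. Choose one for each class, with pairwise distinct degrees, all at least $2$. By the Chinese remainder theorem in $k[t]$, there is a $\gamma$ with the two prescribed values such that each chosen point is the image of a closed point of the same degree. The image of $\pi_1(\gamma^{-1}B)$ in $G$ meets every conjugacy class, so it equals $G$ by Jordan's theorem. Thus $\gamma^*W$ is irreducible over $\gamma^{-1}B$. This part is dense, because $\gamma^*W$ is \'etale over $\Aff^1_k$.
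\end{proof}

\begin{prop}\label{surface}
Let $\Sigma$ be a nonempty finite set of primes of $K$ not dividing $\gn$. There are a nonzero $b\in\oo$, a normal integral projective flat $\oo$-scheme $\yb$ of dimension $2$, an open subscheme $\yy\subset\yb$ smooth over $\oo$, a morphism $(p,t)\colon\yy\to X\times\Aff^1$, and sections $Q_0,Q_1\in\yy(\oo)$ above $(P_0,0)$ and $(P_1,b)$, such that:
\begin{enumerate}
\item the divisor $H=Q_0+Q_1$ is ample on $\yb$;
\item $Q_0\equiv Q_1\pmod\gn$, and $t$ is \'etale on $\yy_v$ for $v\mid\gn$;
\item for $v\in\Sigma$, the fibre $\yb_v$ is integral and $\yy_v\times_X\Xt$ is irreducible;
\item $\eta(p(y))=0$ for every real place $v$ and every $y\in\yy(K_v)$.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{Step 1: a semilocal curve.} Let $\oo'$ be the semilocalization of $\oo$ at the primes lying in $\Sigma$ or dividing $\gn$, and let $b\in\oo$ generate $\gn\oo'$. The sections $P_0$ and $P_1$ of $X_{\oo'}$ have finitely many closed points. These lie in an affine open subscheme, on which we can choose functions whose relative differentials form a basis at each of them. After shrinking, we get an affine open subscheme $V\subseteq X_{\oo'}$ containing both sections, and an \'etale morphism $\varphi\colon V\to\Aff^d_{\oo'}$. Since $P_0\equiv P_1\pmod\gn$, for any $\beta\in\oo'[t]^d$ the polynomial map
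$$\gamma(t)=\varphi(P_0)+t\,\frac{\varphi(P_1)-\varphi(P_0)}{b}+t(t-b)\beta(t)$$
has coefficients in $\oo'$. For $v\in\Sigma$, apply Lemma~\ref{bertini} to the preimage $W_v$ of $V_v$ in $\Xt_v$. By the Chinese remainder theorem, we can choose $\beta$ so that $\gamma^*W_v$ is irreducible for all $v\in\Sigma$. The scheme $\yy_0=\gamma^*V$ is affine and \'etale over $\Aff^1_{\oo'}$, and it is closed in $V\times\Aff^1$. Its fibres at $\Sigma$ are irreducible. It has two sections $Q_0=(P_0,0)$ and $Q_1=(P_1,b)$, which are congruent modulo $\gn$.

\textit{Step 2: the real places.} Let $u_1,\dots,u_l$ generate the $\oo'$-algebra of functions on $\yy_0$, and put
$$\Delta=\Big(\sum_i(u_i-u_i(Q_0))^2\Big)\Big(\sum_i(u_i-u_i(Q_1))^2\Big).$$
Let $N$ be a positive integer lying in all maximal ideals of $\oo'$. Define $\yy_1\subset\yy_0\times\Aff^1$ by the equation $z^2+z+N\Delta=0$, with $(1+z)(1+2z)$ inverted. Then $\yy_1\to\yy_0$ is \'etale, it is an isomorphism on closed fibres, and $Q_0,Q_1$ lift with $z=0$. A real point of $\yy_1$ satisfies $\Delta\leq1/(4N)$. If $N$ is large, its image in $\yy_0$ is therefore as close as we wish to $Q_0$ or $Q_1$. Now $\eta$ is locally constant on the real points of $X$, and it vanishes at $P_0$ and $P_1$. We may thus fix $N$ so that $\eta$ vanishes at all real points of $\yy_1$.

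The two sections and the fibres at $\Sigma$ lie in a single connected component of $\yy_1$, since each of these fibres is irreducible and meets both sections. We replace $\yy_1$ by this component.

\textit{Step 3: a regular projective model.} Let $\ww$ be the reduced closure of $\yy_1$ in $X\times\Aff^2$. It contains the $\oo$-points $(P_0,0,0)$ and $(P_1,b,0)$, and $\yy_1$ is open in $\ww_{\oo'}$. Take a projective closure of $\ww$ over $\oo$. By Lipman's theorem \cite[Theorem~8.3.44]{Liu}, it has a projective desingularization $\ww'$, which does not modify the regular locus. The two sections lift to $\ww'$. We still call them $Q_0$ and $Q_1$. They lie in the smooth locus of $\ww'$ over $\oo$ \cite[Corollary~9.1.32]{Liu}.

Take the smooth locus of the preimage of $\ww$ in $\ww'$, and remove from its fibres at the maximal ideals of $\oo'$ the points which are not in $\yy_1$. We get an open subscheme $\yy_2\subset\ww'$ containing $Q_0$ and $Q_1$, with a morphism $(p,t)$ to $X\times\Aff^1$. Its fibres at $\Sigma$ and at the primes dividing $\gn$ are those of $\yy_1$. It satisfies (4), because the real points of $\yy_1$ are dense in those of $\yy_2$.

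\textit{Step 4: contraction} (compare \cite[\S6.7]{BLR}). The divisor $H=Q_0+Q_1$ of $\ww'$ is finite over $\oo$. It is therefore affine, and $\pic(H)$ is finite. The maps
$$H^1(\ww',\oo((k-1)H))\longrightarrow H^1(\ww',\oo(kH))$$
are surjections of finitely generated $\oo$-modules, so they are bijective for large $k$. For such $k$, every section of $\oo(kH)|_H$ extends to $\ww'$. Taking $k$ divisible by the order of $\pic(H)$, we find a section of $\oo(kH)$ which vanishes nowhere on $H$. Together with the canonical section, it defines a morphism $\psi\colon\ww'\to\PP^1_\oo$ with $\psi^*(\infty)=kH$.

Let $\ww'\to\yb\to\PP^1_\oo$ be the Stein factorization of $\psi$. The scheme $\yb$ is normal and projective. The curves contracted by $\psi$ are the components of closed fibres which do not meet $H$. By Zariski's main theorem, the complement of these finitely many curves is an open subscheme of $\yb$. Let $\yy$ be its intersection with $\yy_2$. Then $H\subset\yy$, and $H$ is ample since $\yb\to\PP^1_\oo$ is finite.

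Only (3) remains. For $v\in\Sigma$, the irreducible curve $(\yy_1)_v$ meets $H$, so it is not contracted, and it equals $\yy_v$. Every component of $\yb_v$ meets $H$, so $\yy_v$ is dense in $\yb_v$. A normal surface is Cohen--Macaulay, hence $\yb_v$ has no embedded point. It is therefore integral.
\end{proof}

\subsection{Moving the cycle}

\begin{proof}[Proof of Theorem~\ref{moving}]
We may enlarge $S$ and assume it nonempty. Choose two distinct primes $v_1$ and $w$, outside $S$ and not dividing $\gn$, with $w$ completely split in $E$. Fix an embedding of $E$ in $K_w$. Apply Proposition~\ref{surface} with $\Sigma=S\cup\{v_1,w\}$. The generic fibre $Y$ of $\yb$ is a smooth projective curve, which is geometrically irreducible since it has a rational point. Let $e\geq2$ be an integer killing $A$.
\vspace{.2cm}

\textit{Step 1: the subscheme to be avoided.} Choose $\varepsilon_j\in f\gq_j^{-1}\setminus\oo_{M_j}$, and put
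$$y_j(t)=1+\varepsilon_jt(t-b)\in M_j[t],\qquad\nu(t)=\prod_jN_{M_j/K}(y_j(t))\in K[t].$$
The coefficients of $y_j$ generate $\gq_j^{-1}$. By Gauss' lemma, those of $\nu$ generate $\gn^{-1}$. We view $\nu$ as a section of the line bundle $\gn^{-1}\otimes\oo_\yy$. Let $Z\subset\yb$ be the union of the schematic closure of its zero scheme with the reduced scheme $\yb\setminus\yy$.

Since $\nu(0)=\nu(b)=1$, the scheme $Q_i\cap Z$ is the reduction of $Q_i$ modulo $\gn$. By Proposition~\ref{surface}(2), we obtain an equality of closed subschemes
\begin{equation}\label{crossing}
Q_0\cap Z=Q_1\cap Z.
\end{equation}
Every component of a fibre of $\yb$ meets $H$. The scheme $Z$ meets $H$ only above primes $v\mid\gn$, and at such a prime $\nu$ has finitely many zeros on $\yy_v$, because $t$ is \'etale there. So $Z$ contains no component of a fibre. It is thus finite over $\oo$, and $\pic(Z)$ is finite. Note that $Z_K$ is nonempty, as it contains the poles of $t$.

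At a point of $Z\cap H$, local equations of $Q_0$ and $Q_1$ are non-zero-divisors in $\oo_Z$, since $\yy$ is regular. By \eqref{crossing} they generate the same ideal. Hence $\oo(Q_0-Q_1)|_Z$ has a generator $\sigma$ which agrees with the canonical rational section outside $H$. Choose also $h\geq1$ and a generator $\lambda$ of $\oo(hH)|_Z$. For a multiple $m$ of $eh$, we set
$$\LL=\oo(Q_0-Q_1+mH),\qquad s_Z=\sigma\lambda^{m/h}.$$
Then $s_Z$ generates $\LL|_Z$, and $\LL$ has degree $2m$ on the fibres. In what follows, $m$ is any sufficiently large multiple of $eh$.
\vspace{.2cm}

\textit{Step 2: the fibres at $\Sigma$.} For $v\in\Sigma$ we choose a finite set $\Phi_v$ of closed points of $\yb_v\setminus Z$. If $v\in S$, it is empty. The set $\Phi_{v_1}$ consists of the reduction of $Q_1$. The $A$-torsor $\yy_w\times_X\Xt\to\yy_w$ is connected, so by Chebotarev's theorem we can choose $\Phi_w$ such that every element of $A$ is the Frobenius element of a point of $\Phi_w$. These sets do not depend on $m$.

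We claim that $\LL|_{\yb_v}$ has a section $s_v$ which agrees with $s_Z$ on $Z_v$ and satisfies
\begin{equation}\label{reduction}
\dv(s_v)=x_v+\sum_{x\in\Phi_v}x
\end{equation}
for a closed point $x_v\notin\Phi_v$. As $H$ is ample, $s_Z|_{Z_v}$ extends to a section $s_v^0$ on $\yb_v$. Its divisor has degree $2m$ and lies on the smooth curve $\yb_v\setminus Z$. The normalization of $\yb_v$ has a rational point, so it is geometrically connected. On it, choose a modulus $\mathfrak m$ with support the preimage of $Z_v$, so large that every function congruent to $1$ modulo $\mathfrak m$ is regular on $\yb_v$ along $Z_v$ and restricts to $1$ on $Z_v$. By class field theory and Chebotarev's theorem for function fields \cite[Chapter~9]{Rosen}, every ray class modulo $\mathfrak m$ of large enough degree contains a closed point. So there are a closed point $x_v\notin Z_v$ and a function $g_v\equiv1\pmod{\mathfrak m}$ with
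$$\dv(g_v)=x_v+\sum_{x\in\Phi_v}x-\dv(s_v^0).$$
The degree of $x_v$ is large, so $x_v\notin\Phi_v$. The section $s_v=g_vs_v^0$ proves the claim.
\vspace{.2cm}

\textit{Step 3: the field $K'$.} The sections $s_Z$ and $s_v$ glue to a section on the scheme-theoretic union $Z^+=Z\cup\bigcup_{v\in\Sigma}\yb_v$. By Serre's vanishing theorem, it extends to a section $s\in H^0(\yb,\LL)$. The zero scheme $D$ of $s$ is proper over $\oo$ and lies in $\yy\setminus Z$. Locally at each $v\in\Sigma$, it is finite flat of degree $2m$, and its fibre is the reduced divisor \eqref{reduction}. So it is \'etale there.

For $v\in S$ this fibre is a single point. Hence $D_K=\spec K'$ for a field $K'$ of degree $2m$ in which $v$ is inert. The Frobenius element at $v_1$ acts on the $K$-embeddings of $K'$ as a cycle of length $2m-1$. The action of $G_K$ on these embeddings is therefore doubly transitive. Consequently $K'/K$ is not Galois and has no proper intermediate field. As $2m>[E:K]$, we get $K'\cap E=K$. This proves (a).

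By properness we have a morphism $\spec\oo_{K'}\to D\subset\yy\setminus Z$. Let $\theta\in\oo_{K'}$ be the value of $t$ at this point. Then $\nu(\theta)$ generates $\gn^{-1}\oo_{K'}$. Since $y_j(\theta)\in\gq_j^{-1}\oo_{M_jK'}$ for all $j$, comparing norms shows that $y_j(\theta)$ generates this ideal. Moreover $y_j(\theta)\in1+f\gq_j^{-1}\oo_{M_jK'}$. This proves (b).
\vspace{.2cm}

\textit{Step 4: the class $\xi'$.} Let $P\in X(\oo_{K'})$ be the image of our point under $p$, and let $\xi'=\eta(P)$. As $\Xt\to X$ is \'etale and surjective, $P$ lifts to $\Xt$ over the strict henselization at each prime of $K'$. Together with Proposition~\ref{surface}(4), this gives $\xi'\in\Hnr(K',A)$. The points of $\Phi_w$ correspond to primes of $K'$ whose completions contain $E$. The values of $\xi'$ at their Frobenius elements exhaust $A$. So $\xi'$ is full over $EK'$.

To compute the corestriction, view $s$ as a rational function $g$ on $Y$. We have
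$$\dv(g)=D_K-(m+1)Q_0-(m-1)Q_1.$$
By the definition of $s_Z$, the value of $g$ at each point of $Z_K$ is a nonzero $e$-th power. Choose $u\in K(Y)^\times$ such that $g_1=g/u^e$ takes the value $1$ at all these points. Then
\begin{equation}\label{divisor}
\dv(g_1)\equiv D_K-Q_0+Q_1\pmod e,
\end{equation}
and in particular $g_1$ is not constant. Our $A$-torsor pulls back under $p$ to $Y\setminus g_1^{-1}(1)$. Take its trace under the finite flat morphism
$$g_1\colon Y\setminus g_1^{-1}(1)\longrightarrow\PP^1_K\setminus\{1\}\simeq\Aff^1_K.$$
The trace commutes with base change, points being counted with their multiplicities \cite[XVII, 6.2.3]{SGA4}. In characteristic $0$ we have $H^1(\Aff^1_K,A)=H^1(K,A)$, so the trace takes the same value at $0$ and at $\infty$. In other words,
$$\sum_y\ord_y(g_1)\,\cores_{K(y)/K}\eta(p(y))=0,$$
where $y$ runs through the zeros and poles of $g_1$. By \eqref{divisor}, this reads $\cores_{K'/K}\xi'=\eta(P_0)-\eta(P_1)=\xi$. This proves (c).
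\vspace{.2cm}

\textit{Step 5: infinitely many fields.} As $m$ is large, $\LL$ has a nonzero section $s'$ vanishing on $Z^+$. It is not proportional to $s$, because $Z_K$ is nonempty. So it does not vanish at $D_K$, which is a closed point of degree $2m$. Steps 3 and 4 apply to $s+ks'$ for every $k\in\Z$, and the resulting fields are fibres of the morphism $s/s'\colon Y\to\PP^1_K$ of degree $2m$. If they were finite in number, all these fibres would split over a single number field $L$. This contradicts Hilbert's irreducibility theorem over $L$, since every Hilbert subset of $L$ contains rational integers.
\end{proof}

\section{Picard groups over the limit ring}\label{seclimit}

\subsection{Construction of the tower}

We shall use the following case of Widmer's criterion \cite[Theorem~3]{Widmer}. Let $F_0\subsetneq F_1\subsetneq\cdots$ be number fields such that no step has a proper intermediate field, and let $d_n$ be the absolute norm of the relative discriminant of $F_{n+1}/F_n$. If
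\begin{equation}\label{widmer}
d_n^{\,1/([F_{n+1}:F_0][F_{n+1}:F_n])}\longrightarrow\infty,
\end{equation}
then $\bigcup_nF_n$ has the Northcott property.

\begin{proof}[Proof of Theorem~\ref{goal}]
Write $A$ as the union of finite submodules $0=A_0\subseteq A_1\subseteq\cdots$. Write $\Qb$ as the union of finite Galois extensions $K=L_0\subseteq L_1\subseteq\cdots$ of $K$, such that $G_{L_n}$ acts trivially on $A_n$ and $L_1$ contains the given finite extension. We construct number fields $F_n$ and classes $\xi_n\in\Hnr(F_n,A_n)$, full over $E_n=L_nF_n$, starting from $F_0=K$ and $\xi_0=0$.

Suppose that $F_n$ and $\xi_n$ are given, and let $S_n$ be the set of primes of $F_n$ dividing $n!$. For each field $M$ between $F_n$ and $E_n$, Lemma~\ref{kernel} provides primes generating the kernel of $\rho_{\xi_n,M}$ on $\cl_{n!}(M)$. They lie over primes outside $S_n$ which are neutral for $\xi_n$, hence also for its image in $\Hnr(F_n,A_{n+1})$. We apply Theorem~\ref{moving} to this image and to all these primes, with $E=L_{n+1}F_n$, $f=n!$, $S=S_n$, and $m$ divisible by $n!$. This gives $F_{n+1}$ and $\xi_{n+1}$. There are infinitely many choices of $F_{n+1}$ of the same degree, so by Hermite's theorem we can ensure \eqref{widmer}.

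Let $F=\bigcup_nF_n$. By induction on the steps, $F$ is linearly disjoint from $L_{n+1}F_n$ over $F_n$ for every $n$. For $n=0$, this is the last assertion of the theorem.
\vspace{.2cm}

\textit{Proof of (1).} Let $\ell$ be a prime number. For $n\geq\ell$, all primes of $F_n$ above $\ell$ are inert in $F_{n+1}$. So $R$ has finitely many maximal ideals above $\ell$, and the localizations at these ideals are discrete valuation rings. Their residue fields are algebraically closed, since $n!$ divides $[F_{n+1}:F_n]$. Every nonzero element of $R$ divides a positive integer, so it lies in finitely many maximal ideals. Hence $R$ is a Dedekind domain. The Northcott property follows from \eqref{widmer}. Finally, Theorem~\ref{moving}(a) gives $F_{n+1}\cap F_nK^{\mathrm{ab}}=F_n$ for all $n$, whence $F\cap K^{\mathrm{ab}}=K$.
\vspace{.2cm}

\textit{Proof of (2).} Write $M=F(\alpha)$ and $M_n=F_n(\alpha)$, and fix $f\geq1$. We only consider those $n$ for which $\alpha\in L_n$ and $f\mid n!$. By linear disjointness, $G_{M_n}$ and $G_M$ have the same image in $\gal(E_n/F_n)$. The Artin maps of the classes $\xi_n$ are thus surjections
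$$\rho_n\colon\cl_f(M_n)\longrightarrow(A_n)_{G_M}.$$
By Lemma~\ref{transfer}, they are compatible with extension of ideals on the left and with the inclusions $A_n\subseteq A_{n+1}$ on the right. The kernel of $\rho_n$ is the image of the corresponding kernel in $\cl_{n!}(M_n)$. By construction, it becomes trivial in $\cl_f(M_{n+1})$. Direct limits are exact and commute with coinvariants, so
\begin{equation}\label{limit}
\varinjlim_n\cl_f(M_n)\overset{\sim}{\longrightarrow}A_{G_M}.
\end{equation}
The Picard group commutes with filtered direct limits of rings. For $f=1$, the left-hand side is therefore $\cl(M)$. The compatibilities with conjugation and norms are inherited from the Artin maps.
\vspace{.2cm}

\textit{Proof of (3).} We pass to the limit in the exact sequences
$$\oo_{M_n}^\times\longrightarrow(\oo_{M_n}/f)^\times\longrightarrow\cl_f(M_n)\longrightarrow\cl(M_n).$$
By \eqref{limit}, the last map becomes bijective. So $\oo_M^\times\to(\oo_M/f)^\times$ is surjective. Any nonzero ideal $\ga$ contains some $f\geq1$. The ring $\oo_M/f$ is Artinian, so its units surject onto those of $\oo_M/\ga$.
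\vspace{.2cm}

\textit{Proof of (4).} Dividing $C$ by its nilradical does not change its Picard group, so we may assume $C$ reduced. Its normalization $\widetilde C=\prod_i\oo_{M_i}$ is finite over the Dedekind domain $R$. Hence $f\widetilde C\subseteq C$ for some integer $f\geq1$. The rings $C/f\widetilde C$ and $\widetilde C/f\widetilde C$ are Artinian, so the Mayer--Vietoris sequence reads
$$\widetilde C^\times\times(C/f\widetilde C)^\times\longrightarrow(\widetilde C/f\widetilde C)^\times\longrightarrow\pic(C)\longrightarrow\pic(\widetilde C)\longrightarrow0.$$
The first map is surjective by (3), and we conclude by (2).
\end{proof}

\begin{ex}
Let $A$ be a countable torsion abelian group with trivial action. Then every domain which is finite and locally free over $R$ has Picard group $A$. For $A=0$, the rings of integers of all finite extensions of $F$ are principal.
\end{ex}

\subsection{Class groups of binary quadratic forms}

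\begin{proof}[Proof of Theorem~\ref{goalforms}]
Let $K=\Q[x]/\langle x^4+x+1\rangle$. This field has no real place, and its only proper subfield is $\Q$. Let $G_K$ act on $A_d$ through the quadratic character of $\Q(\sqrt d)$, and apply Theorem~\ref{goal} to $A=\bigoplus_dA_d$. We have $F\cap\Q^{\mathrm{ab}}=K\cap\Q^{\mathrm{ab}}=\Q$. In particular, distinct squarefree integers have distinct classes in $F^\times/F^{\times2}$. For a finite extension $M$ of $F$, the group $(A_d)_{G_M}$ equals $A_d$ if $\sqrt d\in M$, and $A_d/2A_d=0$ otherwise. Therefore
$$\cl(M)\simeq\bigoplus_{d\,:\,\sqrt d\in M}A_d.$$

In particular $R$ is principal. It is Euclidean for the function counting prime factors with multiplicity. Indeed, let $a,b\in R$ with $b\neq0$ and $b\nmid a$, and let $c$ be their greatest common divisor. By Theorem~\ref{goal}(3), there is a unit $u$ with $a/c\equiv u\pmod{b/c}$. Then $a\equiv uc\pmod b$, and $uc$ has fewer prime factors than $b$.

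Finally, let $C$ be the quadratic algebra in \eqref{forms}. If $\delta$ is a square in $F$, possibly zero, then all residue fields of $C\otimes_RF$ are equal to $F$. Otherwise, $C\otimes_RF=F(\sqrt\delta)$. Theorem~\ref{goal}(4) gives the result in both cases.
\end{proof}

\begin{ex}
There is a Euclidean ring of algebraic integers over which the primitive forms of the type of $x^2+y^2$ have class group $(\Z/3\Z)^3$, those of the type of $x^2-2y^2$ have class group $\Q/\Z$, and those of the type of $x^2-dy^2$ form a single class for every other squarefree $d$. Over another such ring, every finite abelian group of odd order occurs for infinitely many $d$ of each sign.
\end{ex}

\subsection{Why coinvariants appear}

\begin{prop}\label{forced}
Let $F\subset\Qb$ be a field without real embeddings, such that $\oo_F$ is a Dedekind domain whose quotients by maximal ideals are algebraically closed. For every finite Galois extension $E/F$ with group $G$, the norm induces an isomorphism $\cl(E)_G\simeq\cl(F)$. In particular, if $\oo_F$ is principal and $E/F$ is quadratic, then $2\cl(E)=\cl(E)$.
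\end{prop}

\begin{proof}
The group $I_E$ of fractional ideals of $\oo_E$ is free on the maximal ideals. The group $G$ permutes transitively those lying over a given maximal ideal of $\oo_F$, and all residue degrees equal $1$. So the norm identifies $(I_E)_G$ with $I_F$, and hence $\cl(E)_G$ with the quotient of $I_F$ by the ideals generated by elements of $N_{E/F}(E^\times)$. The local degrees of $F$ at the finite places are divisible by every positive integer. Thus $F$ has cohomological dimension at most $1$, and $N_{E/F}(E^\times)=F^\times$ \cite[II, \S\S3.1 and~3.3]{SerreCG}. This proves the first assertion. In the second situation, the nontrivial element of $G$ acts by $-1$ on $\cl(E)$.
\end{proof}

\begin{rem}
The hypotheses of Proposition~\ref{forced} pass to finite extensions of $F$. So the $G$-module $\cl(E)$ determines the class groups of all intermediate fields. It is countable and torsion, being the direct limit of a sequence of finite groups. Conversely, let $G$ be any finite group and $A$ any countable torsion $G$-module. Choose a Galois extension $E_0/K$ of totally imaginary number fields with group $G$. Theorem~\ref{goal} gives such a field $F$, linearly disjoint from $E_0$, with $\cl(E_0F)\simeq A$ as $G$-modules. The possible systems of class groups inside a finite Galois extension of these fields are thus completely determined.
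\end{rem}

\subsection{Consequences for number fields}

One or two steps of the construction already give statements in finite degree. The first one complements the classical principalization theorems, which make given classes principal without determining the full kernel; see \cite{Jaulent} and \cite{Bosca}.

\begin{cor}
Let $K$ be a number field.
\begin{enumerate}
\item For every subgroup $N$ of $\cl(K)$, there are infinitely many finite extensions $K'/K$ such that the map $\cl(K)\to\cl(K')$ has kernel exactly $N$ and its image is a direct summand.
\item Let $E/K$ be a finite Galois extension with group $G$, and let $A$ be a finite $G$-module. There is a finite extension $K''/K$, linearly disjoint from $E$, such that $A$ is a direct summand of the $G$-module $\cl(EK'')$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Theorem~\ref{moving} to the class of Example~\ref{extrivial}, with $E=K$ and with primes whose classes generate $N$. The map $\cl(K)\to\cl(K')$ factors through $\cl(K)/N$. By Lemma~\ref{transfer}, $\rho_{\xi',K'}$ is a retraction of the induced map.

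For (2), a first application of Theorem~\ref{moving}, to $\xi=0$, gives a class $\xi'\in\Hnr(K',A)$ which is full over $EK'$. Its Artin map is an equivariant surjection $\cl(EK')\to A$. By Lemma~\ref{kernel}, a second application gives $K''$ and $\xi''$ such that $\cl(EK')\to\cl(EK'')$ factors through $A$. The Artin map of $\xi''$ is an equivariant retraction of the induced map.
\end{proof}

\end{sloppypar}

\end{document}
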